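\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lt}{\left}
\newcommand{\rt}{\right}
\newcommand{\fbiinf}{f_{\infty}^{\mathrm{bi}}}
\newcommand{\frefinf}{f_{\infty}^{\mathrm{ref}}}

\title[Convergence of random matching costs by sorting]
{Convergence of random Euclidean matching costs by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Goldman and Trevisan: for all
$d\ge3$ and $p\ge1$, the rescaled expected cost of optimally matching two samples of
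$n$ uniform points in the $d$-dimensional cube, for the $p$-th power of the distance,
has a finite and positive limit. We replace one coordinate of each point by its
normalized rank. This moves the points by about $n^{-1/2}$ and makes the problem
exactly sub-additive over slabs. The proof uses neither Poisson processes nor PDE
estimates, and needs no a priori bound on the cost. It also applies to the matching
to the uniform measure.
\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof that the thermodynamic limit of the random
Euclidean bipartite matching problem exists in dimension three and higher.

Fix $p\ge1$ and let $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ be independent points, all
uniformly distributed on $Q=[0,1]^d$. The quantity of interest is the expected cost
per point of the best matching,
\[
 \EE\lt[\frac1n\min_\pi\sum_{i=1}^n|X_i-Y_{\pi(i)}|^p\rt],
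\]
where $\pi$ runs through the permutations of $\{1,\ldots,n\}$. Its order of magnitude
is $n^{-p/2}$ if $d=1$, $(\log n/n)^{p/2}$ if $d=2$ and $n^{-p/d}$ if $d\ge3$, see
\cite{AKT,BoLe,Le}. We will not use these bounds. We prove the following statement,
which is due to Goldman and Trevisan \cite[Theorem 1.1]{GT}.

\begin{theorem}\label{theo:main}
Let $d\ge3$ and $p\ge1$. Then the limit
\[
 \fbiinf=\lim_{n\to\infty}n^{\frac pd}\,
 \EE\lt[\frac1n\min_\pi\sum_{i=1}^n|X_i-Y_{\pi(i)}|^p\rt]
\]
exists and belongs to $(0,\infty)$.
\end{theorem}

Before \cite{GT}, such limits were known for $p<d/2$, see \cite{DY,BM,BaBo,DSS}. The
standard approach is to cut the cube into smaller cubes and to match inside each of
them. The difficulty is that the two samples do not have the same number of points in
a sub-cube. At the largest scale, a fraction of order $n^{-1/2}$ of the points is left
over, and sending these points across the cube is negligible compared with $n^{-p/d}$
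only if $p<d/2$. In \cite{GT} this is overcome by passing to Poisson processes and
reweighting the points in each cell. The effect of the weights is estimated through a
Poisson equation, with the matching to the Lebesgue measure as an intermediate step,
and a de-Poissonization argument brings the result back to samples of fixed size. As
observed in \cite{GT2}, Sobolev inequalities can replace the PDE estimate in this
scheme. Other arguments are available for the variant in which mass may be exchanged
with the boundary \cite{CGPT,HW}, but for general $p$ that variant is not known to have
the same limit, see \cite{HW}.

Our proof removes the imbalance before cutting. We sort each sample by its first
coordinate and reset the first coordinate of the $k$-th point to $k/n$. The points move
by about $n^{-1/2}$. For $d\ge3$ this is much less than the typical edge length
$n^{-1/d}$, whatever the value of $p$. The other coordinates are still independent and
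uniform. If $m$ divides $n$, each of $m$ equal slabs now contains exactly $n/m$ points
of each sample, and sub-additivity holds with no error at all. In each slab we then
return to a uniform sample by the same estimate, and pass to the next coordinate. This
is Lemma~\ref{lem:main}, and it takes the place of all the steps of \cite{GT} listed
above. The only outside results used for Theorem~\ref{theo:main}, besides Minkowski's
inequality, are Hoeffding's inequality and Birkhoff's theorem.

Several ingredients have clear precedents. Balancing a sample by small displacements,
one coordinate direction at a time, is the idea behind the upper bound of Ajtai,
Koml\'os and Tusn\'ady \cite{AKT}. One-dimensional transports in successive directions
also appear in \cite[Proposition 5.3]{GT}, for a reweighted grid. Cells with equal
numbers of points are used in Karp's algorithm for the travelling salesman problem
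\cite{Karp}. Summing errors over dyadic scales is done as in \cite{BM,BaBo}, and the
monotonicity in $n$ of Lemma~\ref{lem:mono} is taken, with its averaging proof, from
\cite[Section 6]{GT}. What we add is the use of ranks to compare uniform samples of two
fixed sizes, with no loss in the leading constant. We have not found this argument in
the literature.

Section~\ref{sec:not} sets the notation and recalls an estimate on order statistics.
Section~\ref{sec:main} contains the two main lemmas, and Theorem~\ref{theo:main} is
deduced from them in Section~\ref{sec:bi}. In Section~\ref{sec:ref} we apply the same
argument to the matching to the reference measure.

\section{Notation and preliminary results}\label{sec:not}

Throughout, $C$ is a finite constant that depends only on $d$ and $p$ and may change
from line to line. The letters $n,m,\ell,N$ denote positive integers. A rectangle is a
product of compact intervals of positive length.

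\subsection{The matching cost}
For $x,y\in(\R^d)^n$ we set
\[
 \|x\|=\lt(\frac1n\sum_{i=1}^n|x_i|^p\rt)^{\frac1p},\qquad
 M(x,y)=\min_\pi\lt(\frac1n\sum_{i=1}^n|x_i-y_{\pi(i)}|^p\rt)^{\frac1p}.
\]
Relabelling the points of $x$ or of $y$ does not change $M(x,y)$. Minkowski's
inequality, applied for each $\pi$, gives
\begin{equation}\label{eq:lip}
 |M(x,y)-M(x',y')|\le\|x-x'\|+\|y-y'\|.
\end{equation}
A matrix $P$ is doubly stochastic if its entries are non-negative and each row and
each column sums to one. By Birkhoff's theorem \cite{Bi}, such a matrix is a convex
combination of permutation matrices. Hence, for every doubly stochastic $n\times n$
matrix $P$,
\begin{equation}\label{eq:birk}
 nM(x,y)^p\le\sum_{i,j}P_{ij}|x_i-y_j|^p.
\end{equation}
For a rectangle $R\subset\R^d$ we define
\[
 f(R,n)=\EE\lt[M(X,Y)^p\rt]^{\frac1p},
\]
where $X$ and $Y$ are independent samples of $n$ i.i.d.\ uniform points in $R$.

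\subsection{Order statistics}
The next estimate is classical, see for instance \cite{BoLe}. We derive it from
Hoeffding's inequality \cite{Ho}: if $S$ is a binomial random variable with $n$ trials
and $t>0$, then $\PP[S\ge\EE S+nt]$ and $\PP[S\le\EE S-nt]$ are both at most
$e^{-2nt^2}$.

\begin{lemma}\label{lem:order}
Let $U_{(1)}\le\dots\le U_{(n)}$ be the increasing rearrangement of $n$ i.i.d.\
uniform random variables on $[0,1]$. Then, for $1\le k\le n$,
\[
 \EE\lt[\lt|U_{(k)}-\tfrac kn\rt|^p\rt]\le Cn^{-\frac p2}.
\]
\end{lemma}

\begin{proof}
Let $t>0$. If $U_{(k)}<k/n-t$, then the interval $[0,k/n-t)$ contains at least $k$
points, while it contains $k-nt$ on average. If $U_{(k)}>k/n+t$, then $[0,k/n+t]$
contains fewer than $k$ points, while it contains $k+nt$ on average. (When
$k/n\mp t\notin[0,1]$, the corresponding event is empty.) Thus
$\PP[|U_{(k)}-k/n|>t]\le2e^{-2nt^2}$, and we integrate this against $pt^{p-1}dt$.
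\end{proof}

\section{The main lemmas}\label{sec:main}

The first lemma compares a rectangle with one of its $m$ equal slabs, at the same
density of points.

\begin{lemma}\label{lem:main}
Let $B\subset\R^{d-1}$ be a rectangle, $R=[0,L]\times B$ and $R'=[0,L/m]\times B$.
Then, for all $m$ and $n$,
\begin{equation}\label{eq:slab}
 f(R,mn)\le f(R',n)+\frac{CL}{\sqrt n}.
\end{equation}
The same holds if the cut is made in any other coordinate direction.
\end{lemma}

\begin{proof}
We introduce a model in which the first coordinates are deterministic. Let
$Z_1,\ldots,Z_n,Z'_1,\ldots,Z'_n$ be i.i.d.\ uniform on $B$ and set
\begin{equation}\label{eq:model}
 \hat X_k=\lt(\frac{kL}n,Z_k\rt),\qquad \hat Y_k=\lt(\frac{kL}n,Z'_k\rt),\qquad
 g(R,n)=\EE\lt[M(\hat X,\hat Y)^p\rt]^{\frac1p}.
\end{equation}

\medskip
\textit{Step 1.} [Passing to ranks] We show that
\begin{equation}\label{eq:rank}
 |f(R,n)-g(R,n)|\le\frac{CL}{\sqrt n}.
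\end{equation}
Take the samples $X,Y$ that define $f(R,n)$ and relabel each of them by increasing
first coordinate. We can then write
\[
 X_k=(LU_{(k)},Z_k),\qquad Y_k=(LU'_{(k)},Z'_k),
\]
with $U_{(k)}$ and $U'_{(k)}$ as in Lemma~\ref{lem:order}. The relabelling depends only
on the first coordinates, and these are independent of the other coordinates.
Therefore the $2n$ variables $Z_k,Z'_k$ are still i.i.d.\ uniform on $B$, and we may use
them in \eqref{eq:model}. With this coupling $|X_k-\hat X_k|=L|U_{(k)}-k/n|$, and
likewise for $Y$, so that by Lemma~\ref{lem:order}
\[
 \EE\lt[\|X-\hat X\|^p\rt]=\EE\lt[\|Y-\hat Y\|^p\rt]\le CL^pn^{-\frac p2}.
\]
Now \eqref{eq:rank} follows from \eqref{eq:lip} and the triangle inequality in
$L^p(\PP)$.

\medskip
\textit{Step 2.} [Exact sub-additivity] We show that
\begin{equation}\label{eq:exact}
 g(R,mn)\le g(R',n).
\end{equation}
Let $\hat X,\hat Y$ be the families that define $g(R,mn)$. For $0\le j<m$, let
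$\hat X^j,\hat Y^j$ consist of the points with indices $jn+i$, $1\le i\le n$. Their
first coordinates are
\[
 \frac{(jn+i)L}{mn}=\frac{jL}m+\frac{i\,(L/m)}n.
\]
So, up to a translation by $(jL/m)e_1$, the pair $(\hat X^j,\hat Y^j)$ has the law of
the pair that defines $g(R',n)$. Matching $\hat X^j$ with $\hat Y^j$ for every $j$ gives
\[
 M(\hat X,\hat Y)^p\le\frac1m\sum_{j=0}^{m-1}M(\hat X^j,\hat Y^j)^p,
\]
and \eqref{eq:exact} follows by taking expectations.

\medskip
\textit{Step 3.} [Conclusion] We use \eqref{eq:rank} for $(R,mn)$, then
\eqref{eq:exact}, then \eqref{eq:rank} for $(R',n)$:
\[
 f(R,mn)\le g(R',n)+\frac{CL}{\sqrt{mn}}
 \le f(R',n)+\frac{CL}{m\sqrt n}+\frac{CL}{\sqrt{mn}}.\qedhere
\]
\end{proof}

The second lemma will let us round the number of points.

\begin{lemma}\label{lem:mono}
The sequence $n\mapsto f(Q,n)$ is non-increasing.
\end{lemma}

\begin{proof}
Let $X,Y$ be the samples that define $f(Q,n+1)$. For $1\le k\le n+1$, delete $X_k$ and
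$Y_k$, and call the remaining samples $X^k,Y^k$. Let $\pi_k$ be a permutation of
$\{1,\ldots,n+1\}\setminus\{k\}$ that matches them optimally. Each point takes part in
exactly $n$ of these $n+1$ matchings, so the matrix
\[
 P_{ij}=\frac1n\#\{k\ne i\ :\ \pi_k(i)=j\},\qquad 1\le i,j\le n+1,
\]
is doubly stochastic. By \eqref{eq:birk},
\[
 (n+1)M(X,Y)^p\le\sum_{i,j}P_{ij}|X_i-Y_j|^p=\sum_{k=1}^{n+1}M(X^k,Y^k)^p.
\]
Each term of the last sum has expectation $f(Q,n)^p$.
\end{proof}

\section{Bi-partite matching}\label{sec:bi}

Let $d\ge3$ and set
\[
 a(n)=n^{\frac1d}f(Q,n),\qquad \alpha=\frac12-\frac1d>0.
\]
Theorem~\ref{theo:main} states that $a(n)$ has a limit in $(0,\infty)$. We first cut
the cube in all $d$ directions.

\begin{proposition}\label{prop:sub}
For all $m$ and $n$,
\begin{equation}\label{eq:sub}
 a(m^dn)\le a(n)+Cmn^{-\alpha}.
\end{equation}
Moreover, for every integer $k\ge0$,
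\begin{equation}\label{eq:dyadic}
 a(2^{kd}n)\le a(n)+Cn^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R_j=[0,1/m]^j\times[0,1]^{d-j}$, so that $R_0=Q$ and $R_d=m^{-1}Q$. For
$1\le j\le d$, Lemma~\ref{lem:main} in the $j$-th direction gives
\[
 f(R_{j-1},m^{d-j+1}n)\le f(R_j,m^{d-j}n)+Cn^{-\frac12}.
\]
By scaling, $f(R_d,n)=f(Q,n)/m$. Summing over $j$, we find
\[
 f(Q,m^dn)\le\frac1mf(Q,n)+Cn^{-\frac12},
\]
which becomes \eqref{eq:sub} after multiplication by $mn^{1/d}$. Applying
\eqref{eq:sub} $k$ times with $m=2$ gives \eqref{eq:dyadic}, because
$\sum_{j\ge0}(2^{jd}n)^{-\alpha}\le Cn^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textit{Step 1.} [Existence of a finite limit] Fix $n$ and $\ell$, and let
$N\ge\ell^dn$. Choose the integer $k\ge0$ for which
$2^{-k}(N/n)^{1/d}\in[\ell,2\ell)$, and let $m$ be the integer part of this number.
Then $\ell\le m<2\ell$, and $N'=2^{kd}m^dn$ satisfies
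\[
 N'\le N\le\lt(1+\frac1\ell\rt)^dN'.
\]
Lemma~\ref{lem:mono} gives $a(N)\le(N/N')^{1/d}a(N')\le(1+1/\ell)\,a(N')$. By
\eqref{eq:dyadic} and then \eqref{eq:sub},
\[
 a(N')\le a(m^dn)+Cn^{-\alpha}\le a(n)+C\ell n^{-\alpha}.
\]
Hence
\[
 \limsup_{N\to\infty}a(N)\le\lt(1+\frac1\ell\rt)\lt(a(n)+C\ell n^{-\alpha}\rt).
\]
In particular the left-hand side is finite. Taking the lower limit as $n\to\infty$ and
then letting $\ell\to\infty$, we obtain $\limsup a\le\liminf a$.

\medskip
\textit{Step 2.} [Positivity] Let $r=n^{-1/d}/4$. The balls of radius $r$ around
$Y_1,\ldots,Y_n$ have total volume at most $n(2r)^d\le1/2$. Each $X_i$ therefore lies
outside all of them with probability at least $1/2$, and in that case its edge has
length at least $r$ in every matching. Thus $f(Q,n)^p\ge r^p/2$, that is,
$a(n)^p\ge4^{-p}/2$ for every $n$.
\end{proof}

\begin{remark}[Convergence rates]\label{rem:rates}
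Letting $k\to\infty$ in \eqref{eq:dyadic} gives $(\fbiinf)^{1/p}\le a(n)+Cn^{-\alpha}$.
Since $a$ is bounded, raising this to the power $p$ yields, for every $n$,
\[
 \fbiinf\le n^{\frac pd}\,\EE\lt[\frac1n\min_\pi\sum_{i=1}^n|X_i-Y_{\pi(i)}|^p\rt]
 +Cn^{-\frac{d-2}{2d}}.
\]
For $p>1$ this improves on the error $n^{-(d-2)/(2dp)}$ of \cite[Remark 6.4]{GT}. As
there, the bound is one-sided.
\end{remark}

\section{Matching to the reference measure}\label{sec:ref}

The same proof gives the companion result \cite[Theorem 6.2]{GT}. We write $\lambda_R$
for the uniform probability measure on a rectangle $R$, and
$\mu_x=\frac1n\sum_i\delta_{x_i}$ for $x\in(\R^d)^n$. For compactly supported
probability measures $\mu,\lambda$, let $W_p^p(\mu,\lambda)$ be the minimum of
$\int|x-y|^pd\gamma$ over the couplings $\gamma$ of $\mu$ and $\lambda$. We use that
$W_p$ is a distance, see \cite[Theorem 7.3]{Vi}, and that $W_p^p$ is jointly convex, as
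one sees by averaging couplings.

\begin{theorem}\label{theo:ref}
Let $d\ge3$ and $p\ge1$. Then the limit
\[
 \frefinf=\lim_{n\to\infty}n^{\frac pd}\,
 \EE\lt[W_p^p\lt(\frac1n\sum_{i=1}^n\delta_{X_i},\lambda_Q\rt)\rt]
\]
exists and belongs to $(0,\infty)$.
\end{theorem}

\begin{proof}
We now define
\[
 f(R,n)=\EE\lt[W_p^p(\mu_X,\lambda_R)\rt]^{\frac1p},\qquad
 g(R,n)=\EE\lt[W_p^p(\mu_{\hat X},\lambda_R)\rt]^{\frac1p},
\]
with $X$ a uniform sample of size $n$ in $R$ and $\hat X$ as in \eqref{eq:model}.
Since $W_p(\mu_X,\mu_{\hat X})\le\|X-\hat X\|$, the coupling in Step~1 of
Lemma~\ref{lem:main} gives \eqref{eq:rank}. In the notation of Step~2 of that lemma,
\[
 \mu_{\hat X}=\frac1m\sum_{j=0}^{m-1}\mu_{\hat X^j},\qquad
 \lambda_R=\frac1m\sum_{j=0}^{m-1}\lambda_{R'+(jL/m)e_1},
\]
so \eqref{eq:exact} follows from convexity and translation invariance. Thus
Lemma~\ref{lem:main} holds. So does Lemma~\ref{lem:mono}, again by convexity, because
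$\mu_X=\frac1{n+1}\sum_k\mu_{X^k}$ for a sample of size $n+1$.

Proposition~\ref{prop:sub} and Step~1 of the proof of Theorem~\ref{theo:main} use only
these two lemmas and scaling, so the limit exists and is finite. Finally, at least half
of the mass of $\lambda_Q$ lies at distance at least $r=n^{-1/d}/4$ from
$\{X_1,\ldots,X_n\}$. Hence $W_p^p(\mu_X,\lambda_Q)\ge r^p/2$, and the limit is
positive.
\end{proof}

\end{document}
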